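\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\RFI}{\mathfrak{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
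\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}

\numberwithin{equation}{section}

\begin{document}

\title{Duality on value semigroups in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korell, Schulze, and Tozzo proved that Cohen--Macaulay duality on admissible curve singularities commutes with taking values.
We extend this theorem to reduced singularities of any dimension, where the value of a function is its divisor on the normalization.
From dimension three on, no hypothesis on residue fields is needed, and the canonical ideal may be replaced by any fractional ideal with Serre's property $(S_2)$.
In dimension one we determine all rings for which the theorem holds.
Locally, they are the admissible rings and the analytically reduced, residually rational rings whose residue field has two elements.
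\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the duality theory of a curve singularity is visible in its value semigroup.
The first result of this kind is due to Kunz~\cite{Kun70}, who characterized Gorenstein branches by the symmetry of their semigroup.
J\"ager~\cite{Jag77} then described the values of a canonical ideal of any branch.

Delgado~\cite{Del88} found the right notion of symmetry for curves with several branches, and Campillo, Delgado, and Kiyek~\cite{CDK94} carried it over to more general one-dimensional rings.
In that setting D'Anna~\cite{DAn97} characterized canonical ideals by their values.
Pol~\cite{Pol18a} computed the values of the dual of any fractional ideal on a Gorenstein curve.

Korell, Schulze, and Tozzo~\cite{KST19} brought these results together.
They call a one-dimensional semilocal Cohen--Macaulay ring $R$ \emph{admissible} if it is analytically reduced and residually rational, and if each residue field has at least as many elements as there are branches through the corresponding point.
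For a canonical ideal $\K$ of such a ring they proved that
\begin{equation}\label{eq:main}
\Gamma_{\K:\E}=\Gamma_\K-\Gamma_\E\quad\text{for all regular fractional ideals $\E$}
\end{equation}
(see \cite[Thm.~5.3.4]{KST19}).
Here $\Gamma_\E$ is the set of values of the regular elements of $\E$, and $\Gamma_\K-\Gamma_\E=\{\alpha\mid\alpha+\Gamma_\E\subset\Gamma_\K\}$.
They also constructed the resulting duality for abstract good semigroups.

Since then, Pol~\cite{Pol18b} has deduced a symmetry of maximal points from \eqref{eq:main}, and de Guzm\'an and Hefez~\cite{GH19} have shown that the explicit form of \eqref{eq:main} characterizes canonical ideals.
Both papers work with admissible rings.
For Poincar\'e series and symmetry of good semigroups we refer to Tozzo~\cite{Toz18} and Delgado~\cite{Del26}.

\medskip

In this paper, we remove the restriction to dimension one.
We work with \emph{pre-admissible} rings (see Definition~\ref{d:pre}).
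They include all reduced equidimensional excellent local rings of positive dimension.
As for curves, the value of a regular element is its divisor on the normalization $\ol R$.
The role of $\K$ is played by a \emph{dualizing ideal} (see Definition~\ref{d:dual}), for instance by a canonical ideal if $R$ is Cohen--Macaulay.

We call $R$ \emph{weakly admissible} if the following holds at each maximal ideal $\mm$ of height at most two: the maximal ideals of $\ol R$ over $\mm$ have residue field $R/\mm$, and either their number is at most $|R/\mm|$, or $|R/\mm|=2$.
Nothing is required at maximal ideals of larger height.
Our main result is that \eqref{eq:main} holds for all weakly admissible rings (see Theorem~\ref{t:main}).
In particular, it holds on every reduced complex space germ of pure positive dimension.
As a consequence, an $(S_2)$-ideal $\K$ of a weakly admissible ring is dualizing if and only if
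\[
\Gamma_\K-(\Gamma_\K-\Gamma_\E)=\Gamma_\E
\]
for all $(S_2)$-ideals $\E$ (see Theorem~\ref{t:char}).
This duality preserves a \emph{distance} which refines the one known for curves (see Corollary~\ref{c:dist}).

For local rings of dimension at least three we prove more, namely that
\[
\Gamma_{\F:\E}=\Gamma_\F-\Gamma_\E
\]
for all $\E$ and \emph{all} $(S_2)$-ideals $\F$ (see Theorem~\ref{t:three}).
It follows that $\Gamma_\F$ determines $\F$ up to a unit of $\ol R$ (see Corollary~\ref{c:rigid}).
Both statements are false in dimension two (see Example~\ref{e:nondual}).

The hypotheses on residue fields are optimal.
For an arbitrary one-dimensional semilocal Cohen--Macaulay ring with a canonical ideal, \eqref{eq:main} is \emph{equivalent} to weak admissibility (see Theorem~\ref{t:curves}).
In dimension two, each excluded configuration of residue fields occurs in a counterexample (see Example~\ref{e:surface}), although we do not have a criterion that decides each individual surface.
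If values are refined by leading coefficients, then the hypotheses on residue fields can be dropped in all dimensions, and for complete curves so can reducedness (see Theorems~\ref{t:lead} and \ref{t:nonred}).

One part of the theory of curves does not extend.
In dimension three, a hypersurface and a Cohen--Macaulay ring which is not Gorenstein in codimension one can have isomorphic value semigroups (see Example~\ref{e:kunz}).
So no condition on abstract semigroups can single out the values of dualizing ideals.

Our proofs do not use the axioms of good semigroups.
We reduce \eqref{eq:main} to the existence of single elements $e\in\E$ for which $\K:e$ is close to $\K:\E$.
Their construction (see \S\ref{s:generic}) adapts ideas from Hochster's work~\cite{Hoc77} on approximately Gorenstein rings and small cofinite irreducibles.
The special role of primes of coheight one, which is the reason for our threshold at dimension three, already appears there.

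\section{Preliminaries}

Throughout, $R$ is a commutative Noetherian ring, $Q=Q_R$ is its total ring of fractions, and $\ol R$ is its integral closure in $Q$.
We write $\Max(R)$ and $\Spec^1(R)$ for the sets of maximal ideals and of primes of height one.
For $X\subset Q$, we denote by $X^\reg$ the set of units of $Q$ in $X$.
Colons are formed in $Q$ unless indicated otherwise.
References to \cite{KST19} use the numbering of the arXiv version.

\subsection{Fractional ideals}

A \emph{regular fractional ideal} is a finitely generated $R$-submodule $\E\subset Q$ with $\E^\reg\ne\emptyset$.
These form a set $\RFI_R$ which is closed under sums, intersections, products, and colons.
If $R$ is reduced, then $Q$ is a finite product of fields, and $Q$, $\ol R$, and the above operations commute with localization.

\begin{lem}\label{l:reg}
Let $R$ be reduced, $\G\in\RFI_R$, and $x\in Q$.
Then $x+\G$ contains a regular element which agrees with $x$ in each factor of $Q$ where $x$ is non-zero.
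\end{lem}

\begin{proof}
Let $\varepsilon\in Q$ be the idempotent of the factors where $x$ is zero.
There is an $a\in R^\reg$ with $a\varepsilon\in\G$.
Take $x+a\varepsilon$.
\end{proof}

We now fix our class of rings.
The first term below is borrowed from Sharp~\cite{Sha77}, whose additional openness condition we do not need.

\begin{dfn}\label{d:pre}\
\begin{enumerate}[(a)]
\item We call $R$ \emph{acceptable} if it is universally catenary with Gorenstein formal fibers.
\item We call $R$ \emph{pre-admissible} if it is semilocal, reduced, and acceptable, $\ol R$ is finite over $R$, and $R_\mm$ is equidimensional of positive dimension for all $\mm\in\Max(R)$.
\end{enumerate}
\end{dfn}

\begin{rmk}\label{r:acc}\
\begin{enumerate}[(a)]
\item Excellent rings and quotients of Gorenstein rings are acceptable.
So are Cohen--Macaulay rings with a canonical module (see \cite[Thm.~3.3.6]{BH93}).
Acceptability passes to quotients and localizations.
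\item A one-dimensional semilocal Cohen--Macaulay ring is pre-admissible if and only if it is analytically reduced (see \cite[Ch.~II, (3.22)]{KV04}).
Here, as in \cite{KST19}, all maximal ideals of such a ring are understood to have height one.
\item Let $D$ be an acceptable local domain.
The associated primes $\qq$ of the completion $\wh D$ lie in the generic formal fiber.
Hence they are minimal, and $Q_{\wh D}$ is an Artinian Gorenstein ring.
Moreover, $\dim\wh D/\qq=\dim D$ by Ratliff's theorem (see \cite[Thm.~31.7]{Mat89}).
\item If $R$ is pre-admissible and local, then $\operatorname{ht}\pp+\dim R/\pp=\dim R$ for all primes $\pp$, since $R$ is catenary and equidimensional.
\end{enumerate}
\end{rmk}

\subsection{Dualizing ideals}

Let $A$ be a one-dimensional local Cohen--Macaulay ring.
Then $\K\in\RFI_A$ is a \emph{canonical ideal} if $\K:(\K:\E)=\E$ for all $\E\in\RFI_A$.
We use the following facts (see \cite{HK71}, \cite[\S3.3]{BH93}, and \cite[\S5.1]{KST19}).
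\begin{enumerate}[label=(K\arabic*),ref=K\arabic*]
\item\label{K1} The involution $\E\mapsto\K:\E$ reverses inclusions, exchanges sums with intersections, and preserves relative lengths.
\item\label{K2} The module $Q_A/\K$ is an injective hull of the residue field of $A$.
\item\label{K3} If $A$ is analytically reduced, then it has a canonical ideal.
\end{enumerate}

The second notion below is the affine case of the torsion-free $(S_2)$ dualizing sheaves studied by Koll\'ar~\cite{Kol18}.

\begin{dfn}\label{d:dual}
Let $R$ be pre-admissible.
\begin{enumerate}[(a)]
\item We call $\F\in\RFI_R$ an \emph{$(S_2)$-ideal} if $\Ass(Q/\F)\subset\Spec^1(R)$.
\item An $(S_2)$-ideal $\K$ is \emph{dualizing} if $\K_\pp$ is a canonical ideal of $R_\pp$ for all $\pp\in\Spec^1(R)$.
\end{enumerate}
\end{dfn}

Both properties pass to $R_\mm$ for $\mm\in\Max(R)$.
In dimension one, every $\F\in\RFI_R$ is an $(S_2)$-ideal, and dualizing means canonical.
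If $R$ is Cohen--Macaulay, then any fractional ideal which is a canonical module is dualizing.

\begin{lem}\label{l:S2}
Let $R$ be pre-admissible, $\E\in\RFI_R$, and $\F$ an $(S_2)$-ideal.
\begin{enumerate}[(a)]
\item If $\E_\pp\subset\F_\pp$ for all $\pp\in\Spec^1(R)$, then $\E\subset\F$.
\item Both $\F:\E$ and $\ol R$ are $(S_2)$-ideals.
\item There is a dualizing ideal of $R$.
\item If $\K$ is dualizing, then $\K:(\K:\E)$ contains $\E$ and agrees with $\E$ at all $\pp\in\Spec^1(R)$.
In particular, $\K:(\K:\F)=\F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The submodule $(\E+\F)/\F$ of $Q/\F$ has no associated prime.

(b) A system of $s$ generators of $\E$ embeds $Q/(\F:\E)$ into $(Q/\F)^s$.
The associated primes of the $R$-module $Q/\ol R$ are the contractions of the height one primes of $\ol R$.
They have height one by the dimension formula (see \cite[Thm.~15.6]{Mat89}) and Remark~\ref{r:acc}.(d).

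(c) Only finitely many $\pp_1,\dots,\pp_s\in\Spec^1(R)$ contain $R:\ol R$.
At all other primes of height one, $R_\pp=\ol R_\pp$ is a discrete valuation ring.
By Remark~\ref{r:acc}.(b) and \eqref{K3}, each $R_{\pp_i}$ has a canonical ideal $\K_i\subset\ol R_{\pp_i}$.
The $R$-module $\ol R_{\pp_i}/\K_i$ has no associated prime other than $\pp_i$.
So the kernel of $\ol R\to\bigoplus_i\ol R_{\pp_i}/\K_i$ is dualizing by (b).

(d) Localize and use (a).
\end{proof}

\section{Value semigroups}

In this section $R$ is pre-admissible.
We define values, and we translate \eqref{eq:main} into a local question about units.

\subsection{Weakly admissible rings}

The ring $\ol R$ is a finite product of normal Noetherian domains.
Let $\V_R$ be the set of discrete valuations attached to its primes of height one.
They define a group homomorphism
\[
\nu\colon Q^\reg\to\ZZ^{(\V_R)}
\]
with kernel $\ol R^*$.
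In dimension one this is the value map of \cite[Def.~3.1.2]{KST19}.
In higher dimension $\V_R$ is infinite.

\begin{dfn}
The \emph{value semigroup ideal} of $\E\in\RFI_R$ is $\Gamma_\E:=\nu(\E^\reg)$, and $\Gamma_R$ is the \emph{value semigroup} of $R$.
For $E,F\subset\ZZ^{(\V_R)}$ we set $F-E:=\{\alpha\in\ZZ^{(\V_R)}\mid\alpha+E\subset F\}$.
\end{dfn}

Let $J$ be the Jacobson radical of $\ol R$.
We call
\[
B:=\ol R/J=\prod_{\mm\in\Max(R)}B_\mm
\]
the \emph{residue algebra} of $R$.
Its factor $B_\mm$ is a finite reduced $R/\mm$-algebra, and it is the residue algebra of $R_\mm$.
For an $R$-submodule $M\subset Q$ we denote by $\rho(M)$ the image of $M\cap\ol R$ in $B$.
Then $M$ meets $\ol R^*$ if and only if $\rho(M)$ meets $B^*$.
Hence, for $\E,\F\in\RFI_R$,
\begin{equation}\label{eq:incl}
\Gamma_\E\subset\Gamma_\F\iff\rho(\F:e)\cap B^*\ne\emptyset\text{ for all }e\in\E^\reg.
\end{equation}

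\begin{lem}\label{l:unit}
Let $\F\in\RFI_R$.
Then $\Gamma_{\F:\E}=\Gamma_\F-\Gamma_\E$ holds for all $\E\in\RFI_R$ if and only if
\begin{equation}\label{eq:U}
\Gamma_\E\subset\Gamma_\F\implies\rho(\F:\E)\cap B^*\ne\emptyset\qquad\text{for all }\E\in\RFI_R.
\end{equation}
\end{lem}

\begin{proof}
The inclusion $\Gamma_{\F:\E}\subset\Gamma_\F-\Gamma_\E$ always holds.
Condition~\eqref{eq:U} says that $0\in\Gamma_\F-\Gamma_\E$ implies $0\in\Gamma_{\F:\E}$, so it is necessary.
Conversely, any $\alpha\in\Gamma_\F-\Gamma_\E$ is a difference of two values, and hence $\alpha=\nu(x)$ for some $x\in Q^\reg$.
Applying \eqref{eq:U} to $x\E$ gives a $u\in\ol R^*$ with $ux\in\F:\E$.
Thus $\alpha\in\Gamma_{\F:\E}$.
\end{proof}

\begin{dfn}\label{d:weak}\
\begin{enumerate}[(a)]
\item A finite reduced algebra $A\ne0$ over a field $k$ has \emph{property $(*)$} if $A\cong k^r$ for some $r$, and $r\le|k|$ or $|k|=2$.
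\item A pre-admissible ring $R$ is \emph{weakly admissible} if the $R/\mm$-algebra $B_\mm$ has property $(*)$ for all $\mm\in\Max(R)$ of height at most two.
\end{enumerate}
\end{dfn}

Admissible rings in the sense of \cite[Def.~3.1.5]{KST19} are weakly admissible.
Property $(*)$ enters through the following separation statement, in which hyperplanes are linear.

\begin{lem}\label{l:sep}
A finite reduced $k$-algebra $A\ne0$ has property $(*)$ if and only if every subspace $L\subset A$ disjoint from $A^*$ lies in a hyperplane disjoint from $A^*$.
\end{lem}

\begin{proof}
Suppose that $(*)$ holds and that $L\cap A^*=\emptyset$.
If $|k|=2$, then $A^*=\{1\}$, and the claim is clear.
If $r\le|k|$, then $L$ is not a union of $r$ proper subspaces.
Being covered by the coordinate hyperplanes, it lies in one of them.

Suppose now that $(*)$ fails.
If $A=k'\times A'$ with a field $k'\ne k$, take $L=0\times A'$.
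A hyperplane containing $L$ has the form $H'\times A'$ with $H'\ne0$, and so it contains a unit.

It remains to treat $A=k^r$ with $3\le|k|<r$.
Choose non-zero linear forms $f_1,\dots,f_r$ on $k^2$ such that each of the $|k|+1$ lines is the kernel of one of them.
The image $L$ of $(f_1,\dots,f_r)$ contains no unit and lies in no coordinate hyperplane.
After permuting and scaling coordinates, any other hyperplane is given by $z_1+\dots+z_m=0$ with $m\ge2$.
Since $|k|\ge3$, we can successively choose $z_1,\dots,z_{m-1}\ne0$ with non-zero partial sums.
Then also $z_m\ne0$, so the hyperplane contains a unit.
\end{proof}

\subsection{Compatibility with localization}

\begin{lem}\label{l:loc}
Let $\E,\F\in\RFI_R$.
\begin{enumerate}[(a)]
\item If $\Gamma_\E\subset\Gamma_\F$, then $\Gamma_{\E_\mm}\subset\Gamma_{\F_\mm}$ for all $\mm\in\Max(R)$.
\item If $\F_\mm$ satisfies \eqref{eq:U} over $R_\mm$ for all $\mm\in\Max(R)$, then $\F$ satisfies \eqref{eq:U}.
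\end{enumerate}
\end{lem}

\begin{proof}
(a) The ring $Q_\mm$ is a direct factor of $Q$.
Up to a unit of $R_\mm$, a regular element of $\E_\mm$ is the image of some $e\in\E$, and we can take $e$ regular by Lemma~\ref{l:reg}.
Then $ue\in\F$ for some $u\in\ol R^*$, and this relation persists at $\mm$.

(b) This follows from (a), since $\rho(\F:\E)=\prod_\mm\rho(\F_\mm:\E_\mm)$ and $B^*=\prod_\mm B_\mm^*$.
\end{proof}

\section{Generic elements}\label{s:generic}

In this section $(R,\mm,k)$ is local.
In view of \eqref{eq:incl} and \eqref{eq:U}, we look for elements $e\in\E^\reg$ for which $\rho(\F:e)$ is not much larger than $\rho(\F:\E)$.

\subsection{Dualizing ideals in any dimension}

The first lemma says that acceptable local domains are approximately Gorenstein.
This is a case of Hochster's criterion~\cite{Hoc77}.
We include a short proof.

\begin{lem}\label{l:cyclic}
Let $D$ be an acceptable local domain, and let $I$ be an injective hull of its residue field.
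Then any two elements of $I$ lie in a cyclic submodule.
\end{lem}

\begin{proof}
The ring $Q':=Q_{\wh D}$ is Artinian and Gorenstein by Remark~\ref{r:acc}.(c).
The $Q'$-module $\Hom_{\wh D}(Q',I)$ is injective, and it is non-zero over each local factor of $Q'$.
It therefore contains a copy of $Q'$, and hence a map $\theta$ with zero annihilator.
Then $\theta(Q')$ is a faithful $\wh D$-submodule of $I$, so $\theta(Q')=I$ by Matlis duality.
Any two elements of $Q'$ have a common denominator.
Thus any two elements of $I$ lie in $\wh D\eta$ for some $\eta\in I$.
Finally, $\wh D\eta=D\eta$ since a power of the maximal ideal kills $\eta$.
\end{proof}

\begin{lem}\label{l:socle}
Let $R$ be acceptable, and let $P$ be a finite set of pairwise incomparable primes.
Let $M$ be a finite $R$-module with $\Ass M\subset P$, and let $\psi\colon M\to k$ be $R$-linear.
Then there is a submodule $Z\subset\ker\psi$ such that $\Ass(M/Z)\subset P$ and the socle of $(M/Z)_\pp$ has length at most one for all $\pp\in P$.
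\end{lem}

\begin{proof}
Choose $Z\subset\ker\psi$ maximal with $\Ass(M/Z)\subset P$.
Replacing $M$ by $M/Z$, we may assume that $Z=0$.
Let $\pp\in P$, $D:=R/\pp$, and $N:=0:_M\pp$.
Then $\Ass N\subset\{\pp\}$, so $N$ is a torsion-free $D$-module.
Its rank $n$ is the length of the socle of $M_\pp$.
Generators of $\pp$ embed $M/N$ into a power of $M$, and hence $\Ass(M/N)\subset P$.

Assume that $n\ge2$.
Embed $N$ into $D^n$, and embed $k$ into its injective hull $I$ over $D$.
Then $\psi|_N$ extends to a map $D^n\to I$, $c\mapsto\sum_ic_i\eta_i$.
By Lemma~\ref{l:cyclic}, $\eta_1=a\eta$ and $\eta_2=b\eta$ for some $a,b\in D$ and $\eta\in I$.
So $\psi$ vanishes on the kernel $Z'$ of
\[
N\to D^{n-1},\quad c\mapsto(ac_1+bc_2,c_3,\dots,c_n).
\]
Comparing ranks shows that $Z'\ne0$.
As $N/Z'$ is torsion-free over $D$, we have
\[
\Ass(M/Z')\subset\Ass(N/Z')\cup\Ass(M/N)\subset P.
\]
This contradicts the maximality of $Z$.
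\end{proof}

\begin{prp}\label{p:hyper}
Let $R$ be pre-admissible with dualizing ideal $\K$, and let $\E\in\RFI_R$.
For any hyperplane $H\subset B$ containing $\rho(\K:\E)$, there is an $e\in\E^\reg$ with $\rho(\K:e)\subset H$.
\end{prp}

\begin{proof}
Set $N:=\ol R\cap(\K:\E)$ and $\C:=\K:\ol R$.
Since $\ol R/N$ embeds into $Q/(\K:\E)$, the finite set $P:=\Ass(\ol R/N)$ lies in $\Spec^1(R)$ by Lemma~\ref{l:S2}.(b).
Apply Lemma~\ref{l:socle} to the surjection $\ol R/N\to B/H\cong k$.
We obtain a module $Z$ with $N\subset Z\subset\ol R$ such that $\rho(Z)\subset H$, $\Ass(\ol R/Z)\subset P$, and $\ol R_\pp/Z_\pp$ has at most one simple submodule for each $\pp\in P$.

Let $\pp\in P$.
By \eqref{K1},
\[
\C_\pp\subset\K_\pp:Z_\pp\subset\K_\pp:N_\pp=\C_\pp+\E_\pp,
\]
and the finite length module $(\K_\pp:Z_\pp)/\C_\pp$ has at most one maximal submodule.
It is therefore cyclic, and $\K_\pp:Z_\pp=\C_\pp+R_\pp e_\pp$ for some $e_\pp\in\E_\pp$.

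Set $\G:=\E\cap\C$ and $T:=R\setminus\bigcup P$.
The $T^{-1}R$-module $T^{-1}(\E/\G)$ has finite length, so it equals $\prod_{\pp\in P}\E_\pp/\G_\pp$.
Hence there are $e\in\E$ and $t\in T$ with $e/t\equiv e_\pp$ modulo $\G_\pp$ for all $\pp\in P$.
By Lemma~\ref{l:reg}, we may take $e$ regular.
Then $\K_\pp:Z_\pp=\C_\pp+R_\pp e$, and dualizing yields
\[
Z_\pp=\bigl(\ol R\cap(\K:e)\bigr)_\pp\quad\text{for all }\pp\in P.
\]
Since $\Ass(\ol R/Z)\subset P$, this implies $\ol R\cap(\K:e)\subset Z$.
Thus $\rho(\K:e)\subset H$.
\end{proof}

\subsection{\texorpdfstring{$(S_2)$}{(S2)}-ideals in dimension at least three}

In higher dimension a single element works for all hyperplanes.
It is a linear combination of generators of $\E$, with coefficients provided by the following lemma.

\begin{lem}\label{l:indep}
Let $R$ be acceptable, and let $M$ be a finite $R$-module such that $\dim R/\pp\ge2$ for all $\pp\in\Ass M$.
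For all $s,n\ge1$ there are $a_1,\dots,a_s\in R$ such that, for $y_1,\dots,y_s\in M$,
\[
a_1y_1+\dots+a_sy_s=0\implies y_1,\dots,y_s\in\mm^nM.
\]
\end{lem}

\begin{proof}
For $s=1$ take $a_1=1$.
Next let $s=2$.
By prime avoidance, choose $a\in\mm$ outside all $\pp\in\Ass M$.
Then choose $b\in\mm$ outside the minimal primes of all the ideals $\pp+Ra$, which differ from $\mm$ by hypothesis.
Thus $\dim R/(\pp+Ra+Rb)\le\dim R/\pp-2$ for all $\pp\in\Ass M$.

Any $\qq\in\Ass\wh M$ is associated to $\wh R/\pp\wh R$ for some $\pp\in\Ass M$ (see \cite[Thm.~23.2]{Mat89}).
By Remark~\ref{r:acc}.(c),
\[
\dim\wh R/(\qq+\wh Ra)\ge\dim R/\pp-1>\dim\wh R/(\qq+\wh Ra+\wh Rb).
\]
So there is a prime $\qq'\supset\qq$ with $a\in\qq'$ and $b\notin\qq'$.

Consider the decreasing sequence of submodules
\[
M_j:=\{y\in\wh M\mid b^iy\in a^j\wh M\text{ for some }i\}.
\]
Assume that $0\ne y\in\bigcap_jM_j$.
The annihilator of $y$ lies in some $\qq\in\Ass\wh M$, so $y$ is non-zero in $\wh M_{\qq'}$.
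But there it lies in $\bigcap_ja^j\wh M_{\qq'}=0$, a contradiction.
Hence $\bigcap_jM_j=0$.
By Chevalley's lemma (apply \cite[(30.1)]{Nag62} to the idealization $\wh R\ltimes\wh M$), $M_j\subset\mm^n\wh M$ for all large $j$.
For such $j$, a relation $a^jy_1+b^jy_2=0$ in $M$ forces $y_2\in M\cap\mm^n\wh M=\mm^nM$.
The dimension estimate also holds with $a$ and $b$ exchanged.
So $y_1\in\mm^nM$ as well if $j$ is large, and the pair $(a^j,b^j)$ has the required property.

For $s>2$ we use induction.
Choose $a_1,\dots,a_{s-1}$ such that the kernel of the corresponding map $\mu\colon M^{s-1}\to M$ lies in $\mm^nM^{s-1}$.
By the Artin--Rees lemma, there is an $n'\ge n$ with
\[
\mu^{-1}(\mm^{n'}M)\subset\ker\mu+\mm^nM^{s-1}=\mm^nM^{s-1}.
\]
If $(c,c')$ is a pair with the required property for $n'$, then $(ca_1,\dots,ca_{s-1},c')$ has it for $n$.
\end{proof}

\begin{prp}\label{p:generic}
Let $R$ be pre-admissible with $\dim R\ge3$, let $\F$ be an $(S_2)$-ideal, and let $\E\in\RFI_R$.
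Then $\rho(\F:e)=\rho(\F:\E)$ for some $e\in\E^\reg$.
\end{prp}

\begin{proof}
Let $e_1,\dots,e_s$ generate $\E$, and set $M:=(\ol R\E+\F)/\F$.
All $\pp\in\Ass M$ have height one, so $\dim R/\pp\ge2$ by Remark~\ref{r:acc}.(d).
The map
\[
\mu\colon\ol R\to M^s,\quad u\mapsto(ue_1,\dots,ue_s),
\]
has kernel $\ol R\cap(\F:\E)$.
By the Artin--Rees lemma, $\mu^{-1}(\mm^nM^s)\subset\ker\mu+\mm\ol R$ for some $n$.
Choose $a_1,\dots,a_s$ as in Lemma~\ref{l:indep}.
By Lemma~\ref{l:reg}, there is a regular $e$ congruent to $\sum_ia_ie_i$ modulo $\E\cap(\F:\ol R)$.

Let $u\in\ol R\cap(\F:e)$.
Then $\sum_ia_iue_i=0$ in $M$, and hence $\mu(u)\in\mm^nM^s$.
So $u\in\ker\mu+\mm\ol R$.
Since $\mm\ol R\subset J$, this proves that $\rho(\F:e)\subset\rho(\F:\E)$.
The other inclusion is trivial.
\end{proof}

\section{Dualities}

We now return to semilocal rings and prove our main results.

\subsection{Relation of dualities}

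\begin{thm}\label{t:three}
Let $R$ be a pre-admissible ring whose maximal ideals have height at least three.
Then
\[
\Gamma_{\F:\E}=\Gamma_\F-\Gamma_\E
\]
for every $(S_2)$-ideal $\F$ and every $\E\in\RFI_R$.
\end{thm}

\begin{proof}
By Lemmas~\ref{l:unit} and \ref{l:loc}, it suffices to verify \eqref{eq:U} for local $R$.
This follows from \eqref{eq:incl} and Proposition~\ref{p:generic}.
\end{proof}

\begin{thm}\label{t:main}
Let $R$ be a weakly admissible ring with dualizing ideal $\K$.
Then
\[
\Gamma_{\K:\E}=\Gamma_\K-\Gamma_\E
\]
for every $\E\in\RFI_R$.
\end{thm}

\begin{proof}
Again it suffices to verify \eqref{eq:U} for local $R$.
By Theorem~\ref{t:three}, we may assume that $\dim R\le2$, so that $B$ has property $(*)$.
Let $\Gamma_\E\subset\Gamma_\K$.
By Proposition~\ref{p:hyper} and \eqref{eq:incl}, every hyperplane containing $\rho(\K:\E)$ meets $B^*$.
Then $\rho(\K:\E)$ meets $B^*$ by Lemma~\ref{l:sep}.
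\end{proof}

From dimension three on, values are a complete invariant.

\begin{cor}\label{c:rigid}
Let $R$ be as in Theorem~\ref{t:three}.
Two $(S_2)$-ideals $\E$ and $\F$ satisfy $\Gamma_\E=\Gamma_\F$ if and only if $\F=u\E$ for some $u\in\ol R^*$.
If they are both subrings of $Q$, then $\Gamma_\E=\Gamma_\F$ implies $\E=\F$.
\end{cor}

\begin{proof}
Let $\Gamma_\E=\Gamma_\F$.
By Theorem~\ref{t:three}, $u\E\subset\F$ and $v\F\subset\E$ for some $u,v\in\ol R^*$.
Then $uv$ lies in the ring $\F:\F$.
It is a unit there, since $\ol R$ is integral over this ring.
Hence $\F=uv\F\subset u\E\subset\F$.
The converse is clear.
For subrings we obtain $\E=\E:\E=\F:\F=\F$.
\end{proof}

Property $(*)$ becomes unnecessary if values also record leading coefficients.

\begin{thm}\label{t:lead}
Let $R$ be any pre-admissible local ring with dualizing ideal $\K$.
Denote by $\Lambda_\E$ the image of $\E^\reg$ in the group $Q^\reg/(1+J)$, written additively.
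Then $\Lambda_{\K:\E}=\Lambda_\K-\Lambda_\E$ for every $\E\in\RFI_R$.
\end{thm}

\begin{proof}
As in Lemma~\ref{l:unit}, we may assume that $\Lambda_\E\subset\Lambda_\K$, and we must show that $1\in\rho(\K:\E)$.
By assumption, $1\in\rho(\K:e)$ for all $e\in\E^\reg$.
So every hyperplane containing $\rho(\K:\E)$ contains $1$ by Proposition~\ref{p:hyper}, and the claim follows.
\end{proof}

\subsection{Distance and length}

Let $R$ be pre-admissible, $\E,\F\in\RFI_R$, and $\pp\in\Spec^1(R)$.
The integer
\[
\ell_\pp(\F,\E):=\ell_{R_\pp}(\F_\pp/\C_\pp)-\ell_{R_\pp}(\E_\pp/\C_\pp)
\]
does not depend on the choice of $\C\in\RFI_R$ with $\C\subset\E\cap\F$.
We show that it is determined by values.

\begin{prp}\label{p:length}
Let $R$ be weakly admissible, and let $\E,\F\in\RFI_R$ with $\Gamma_\E\subset\Gamma_\F$.
Then $\ell_\pp(\F,\E)\ge0$ for all $\pp\in\Spec^1(R)$.
\end{prp}

\begin{proof}
By Lemma~\ref{l:loc}.(a), we may assume that $R$ is local with maximal ideal $\mm$.
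We take $\C:=(\E\cap\F):\ol R$, which is an $\ol R$-module.

First let $\dim R\ge3$.
By Lemma~\ref{l:S2}, we may enlarge $\F$ to an $(S_2)$-ideal without changing $\F_\pp$.
Then $u\E\subset\F$ for some $u\in\ol R^*$ by Theorem~\ref{t:three}.
As $u\C=\C$, we get $\ell_\pp(\F,\E)=\ell_\pp(\F,u\E)\ge0$.

Now let $\dim R\le2$.
By property $(*)$, all simple $\ol R$-modules have length one over $R$.
Consider the $\ol R$-modules
\[
X:=\ol R(\E+\F),\quad\C':=\ker(X\to X_\pp/\C_\pp),\quad X_n:=\C'+\mm^nX.
\]
Let $X'\supset X''$ be a step in a composition series of $\ol R$-modules from $X$ to $X_n$.
If $\E\cap X'\not\subset X''$, then $\E\cap X'$ contains a regular element $e\notin X''$, by Lemma~\ref{l:reg} applied to $\C$.
Some multiple of $e$ by a unit of $\ol R$ lies in $\F$, so $\F\cap X'\not\subset X''$.
Counting such steps shows that the image of $\E$ in $X/X_n$ is no longer than that of $\F$.
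In other words,
\[
\ell_R(M_\E/\mm^nM_\E)\ge\ell_R(M_\F/\mm^nM_\F)\quad\text{for all }n,
\]
where $M_\E:=X/(\E+\C')$ and $M_\F:=X/(\F+\C')$.
A power of $\pp$ kills both modules, and their localizations at $\pp$ are $X_\pp/\E_\pp$ and $X_\pp/\F_\pp$.
Compare the coefficients of $n^{\dim R/\pp}$ in the two Hilbert--Samuel polynomials.
The associativity formula for multiplicities (see \cite[Thm.~14.7]{Mat89}) gives $\ell_{R_\pp}(X_\pp/\E_\pp)\ge\ell_{R_\pp}(X_\pp/\F_\pp)$, as claimed.
\end{proof}

In particular, $\ell_\pp(\F,\E)=0$ if $\Gamma_\E=\Gamma_\F$.
By additivity of lengths, the \emph{distance}
\[
d(\Gamma_\F\backslash\Gamma_\E):=\bigl(\ell_\pp(\F,\E)\bigr)_{\pp\in\Spec^1(R)}
\]
is therefore well-defined over any weakly admissible ring.
If $R$ is admissible and $\E\subset\F$, then the sum of its components is the distance used in \cite{KST19} (see Prop.~4.2.7 there).

\begin{cor}\label{c:dist}
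Let $R$ be weakly admissible with dualizing ideal $\K$, and let $\E,\F\in\RFI_R$.
\begin{enumerate}[(a)]
\item We have $d(\Gamma_\K-\Gamma_\E\backslash\Gamma_\K-\Gamma_\F)=d(\Gamma_\F\backslash\Gamma_\E)$.
\item If $\E$ is an $(S_2)$-ideal, $\E\subset\F$, and $\Gamma_\E=\Gamma_\F$, then $\E=\F$.
\item If $\E$ is an $(S_2)$-ideal and $\Gamma_\E=\Gamma_\K$, then $u\E=\K$ for some $u\in\ol R^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{t:main} and \eqref{K1}, and part (b) from Proposition~\ref{p:length} and Lemma~\ref{l:S2}.(a).
In (c), Theorem~\ref{t:main} gives a $u\in\ol R^*$ with $u\E\subset\K$, and (b) applies.
\end{proof}

\subsection{Characterization of dualizing ideals}

\begin{thm}\label{t:char}
Let $R$ be weakly admissible.
An $(S_2)$-ideal $\K$ is dualizing if and only if
\begin{equation}\label{eq:bidual}
\Gamma_\K-(\Gamma_\K-\Gamma_\E)=\Gamma_\E
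\end{equation}
for all $(S_2)$-ideals $\E$.
\end{thm}

\begin{proof}
If $\K$ is dualizing, then \eqref{eq:bidual} follows from Theorem~\ref{t:main} and Lemma~\ref{l:S2}.(d).

For the converse, choose a dualizing ideal $\omega$, and set $A:=\omega:\omega$ and $\G:=\omega:\K$.
Then $\K=\omega:\G$.
Any subsets $E,F,G$ of an abelian group satisfy $(G-F)-E=G-(F+E)$.
So Theorem~\ref{t:main} yields
\[
\Gamma_\K=\Gamma_\omega-\Gamma_\G,\quad
\Gamma_\K-\Gamma_\omega=(\Gamma_\omega-\Gamma_\omega)-\Gamma_\G=\Gamma_A-\Gamma_\G.
\]
For $\E=\omega$, equation~\eqref{eq:bidual} now reads
\[
\Gamma_\omega-T=\Gamma_\omega,\quad\text{where }T:=\Gamma_\G+(\Gamma_A-\Gamma_\G)\subset\Gamma_A.
\]

Let $\pp\in\Spec^1(R)$.
Then $A_\pp=R_\pp$, and we denote by $\mathcal P\in\RFI_R$ the preimage of $\pp R_\pp$ in $A$.
If $T\subset\Gamma_{\mathcal P}$, then
\[
\Gamma_{\omega:\mathcal P}\subset\Gamma_\omega-\Gamma_{\mathcal P}\subset\Gamma_\omega-T=\Gamma_\omega.
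\]
This contradicts Proposition~\ref{p:length}, since $\ell_\pp(\omega,\omega:\mathcal P)=-1$ by \eqref{K1}.

Hence there are $g\in\G^\reg$ and $x\in Q^\reg$ with $\Gamma_{x\G}\subset\Gamma_A$ and $\nu(xg)\notin\Gamma_{\mathcal P}$.
After multiplying $x$ by a unit of $\ol R$, we have $xg\in A\setminus\mathcal P$, and thus $R_\pp\subset x\G_\pp$.
Equality holds because $\ell_\pp(A,x\G)\ge0$ by Proposition~\ref{p:length}.
So $\K_\pp=\omega_\pp:\G_\pp=x\omega_\pp$ is a canonical ideal of $R_\pp$.
\end{proof}

\section{Optimality}

In this section we examine the hypotheses of our theorems, and we complete the picture for curves.

\subsection{Necessity of the residue condition}

\begin{prp}\label{p:nec}
Let $R$ be pre-admissible with a dualizing ideal $\K$ satisfying \eqref{eq:main}.
Let $\pp\in\Spec^1(R)$ be such that $D:=R/\pp$ is a field or a discrete valuation ring, and let $\mm$ be the maximal ideal containing $\pp$.
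Suppose that every maximal ideal of $\ol R$ over $\mm$ contains a prime lying over $\pp$.
Then $B_\mm$ has property $(*)$.
\end{prp}

\begin{proof}
Assume that it does not.
By Lemma~\ref{l:sep}, there is a subspace $L\subset B_\mm$ without units such that every hyperplane containing $L$ contains a unit.

Let $D'$ be the quotient of $\ol R$ by the intersection of its primes over $\pp$.
It is a finite torsion-free, and hence free, $D$-module.
By hypothesis it surjects onto $B_\mm$.
Lifts to $D'$ of a basis of $L$ are linearly independent modulo $\mm D'$, so they span a direct summand of $D'$.
Let $\F\subset\ol R$ be its preimage.
Then $\ol R/\F$ is free over $D$, and $\F$ is an $(S_2)$-ideal by Lemma~\ref{l:S2}.(b).
Set $\E:=\K:\F$, so that $\K:\E=\F$.
The image of $\F$ in $B_\mm$ is $L$, and hence $0\notin\Gamma_{\K:\E}$.

Let $e\in\E^\reg$ and $N:=\ol R\cap(\K:e)$.
As $\F\subset N$, the quotient $\ol R/N$ is a $D$-module.
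Multiplication by $e$ embeds it into $Q/\K$.
It is therefore torsion-free over $D$, of rank at most one by \eqref{K2}, and thus a cyclic $D$-module.
So $B/\rho(N)$ is zero or isomorphic to $R/\mm$.
This means that $\rho(N)=H\times\prod_{\mm'\ne\mm}B_{\mm'}$, where $H\subset B_\mm$ contains $L$ and has codimension at most one.
By the choice of $L$, $\rho(N)$ meets $B^*$.
Now \eqref{eq:incl} gives $0\in\Gamma_\K-\Gamma_\E$, contradicting \eqref{eq:main}.
\end{proof}

\subsection{Curves}

Let $R$ be any one-dimensional semilocal Cohen--Macaulay ring, possibly non-reduced.
Its value map is a surjection $\nu\colon Q^\reg\to\ZZ^r$ with kernel $\ol R^*$ and with $\nu(\ol R^\reg)=\NN^r$ (see \cite[\S3.1]{KST19}).
Thus \eqref{eq:main} makes sense whenever $R$ has a canonical ideal.

\begin{thm}\label{t:curves}
Let $R$ be a one-dimensional semilocal Cohen--Macaulay ring with canonical ideal $\K$.
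Then $\Gamma_{\K:\E}=\Gamma_\K-\Gamma_\E$ for all $\E\in\RFI_R$ if and only if $R$ is weakly admissible.
\end{thm}

\begin{proof}
One implication is Theorem~\ref{t:main}.
Suppose that \eqref{eq:main} holds.
We first show that $\ol R$ is finite over $R$.

Adjoin to $R$ elements of $\ol R$ whose values are the unit vectors.
This gives a finite extension $A_0$ with $\Gamma_{A_0}=\NN^r$.
Fix $x\in(\K:A_0)^\reg$.
Let $A$ be any finite extension of $R$ with $A_0\subset A\subset\ol R$.
Then $\Gamma_A=\Gamma_{A_0}$, so $\Gamma_{\K:A}=\Gamma_{\K:A_0}$ by \eqref{eq:main}.
Hence $uxA\subset\K$ for some $u\in\ol R^*$.
Both $xR$ and $uxR$ have colength $\ell_R(R[u,u^{-1}]/R)$ in the fractional ideal $xR[u,u^{-1}]$.
They therefore have the same colength in $\K$, and
\[
\ell_R(A/R)\le\ell_R(\K/uxR)=\ell_R(\K/xR).
\]
This bound is independent of $A$, so $\ol R$ is finite over $R$.

The nilradical of $Q$ lies in $\ol R$, and it is divisible by any regular element of the Jacobson radical of $R$.
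By Nakayama's lemma it is zero.
Being reduced with finite normalization, $R$ is analytically reduced (see \cite[Ch.~II, (3.22)]{KV04}), and hence pre-admissible.
Now apply Proposition~\ref{p:nec} with $\pp=\mm$ for each $\mm\in\Max(R)$.
\end{proof}

Over $\FF_2$ the number of branches is unrestricted.
There the duality has an explicit form, in which a parity condition takes the place of Delgado's symmetry condition.
Write $t^\alpha$ for an element of value $\alpha$.
For $\tau\in\ZZ^r$, let $\Omega(\tau)$ be the set of all $\beta\ge\tau$ which agree with $\tau$ in an odd number of components.

\begin{prp}
Let $R$ be a one-dimensional pre-admissible local ring with $B\cong\FF_2^r$.
Let $\K$ be a canonical ideal, scaled such that $\K:\ol R=R:\ol R=t^\gamma\ol R$, and set $\tau:=\gamma-(1,\dots,1)$.
Then
\[
\Gamma_{\K:\E}=\{\alpha\in\ZZ^r\mid(\alpha+\Gamma_\E)\cap\Omega(\tau)=\emptyset\}
\]
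for all $\E\in\RFI_R$.
The ring $R$ is Gorenstein if and only if, for $\E=R$, the right-hand side equals $\Gamma_R$.
\end{prp}

\begin{proof}
We have $\K:J=t^\tau\ol R$.
By \eqref{K1}, the submodule $\K\cap t^\tau\ol R=\K:(R+J)$ has colength one in it.
So it defines a hyperplane in $t^\tau\ol R/t^\gamma\ol R\cong\FF_2^r$.
This hyperplane contains no unit vector, since $t^\gamma\ol R$ is the largest $\ol R$-module in $\K$.
It is therefore given by $z_1+\dots+z_r=0$.
Thus a regular element of $t^\tau\ol R$ lies outside $\K$ if and only if its value lies in $\Omega(\tau)$.

As $\ol R^*=1+J$, we have $\alpha\in\Gamma_{\K:\E}$ if and only if $R\subset(\K:t^\alpha\E)+J$.
By \eqref{K1}, this is equivalent to $t^\alpha\E\cap t^\tau\ol R\subset\K$.
By Lemma~\ref{l:reg}, the latter inclusion can be tested on regular elements, which proves the formula.
For $\E=R$ it describes $\Gamma_\K$.
If $R$ is Gorenstein, then we can take $\K=R$.
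Conversely, if $\Gamma_R=\Gamma_\K$, then $R$ is a canonical ideal by Corollary~\ref{c:dist}.(c).
\end{proof}

By Theorem~\ref{t:curves}, formula~\eqref{eq:main} fails on all non-reduced curves.
It is restored if zero-divisors are also given values.

\begin{thm}\label{t:nonred}
Let $(R,\mm,k)$ be any complete one-dimensional local Cohen--Macaulay ring with canonical ideal $\K$, and let $J$ be the Jacobson radical of $\ol R$.
Let either $U=1+J$, or let $U=\ol R^*$ and assume that $B=\ol R/J$ has property $(*)$.
Write $[X]$ for the image of $X\subset Q$ in the multiplicative monoid $Q/U$.
Then, for all $\E\in\RFI_R$,
\[
[\K:\E]=\{a\in Q/U\mid a[\E]\subset[\K]\}.
\]
\end{thm}

\begin{proof}
Note that $B$ is finite over $k$, as it is the residue algebra of the complete ring $R_{\mathrm{red}}$.
Moreover, every $R$-linear map $\varphi\colon Q\to Q/\K$ is multiplication by some $e\in Q$.
Indeed, $Q=R[t^{-1}]$ for $t\in\mm^\reg$.
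If $\varphi(t^{-n})$ is the class of $e_nt^{-n}$, then $e_{n+1}-e_n\in t^n\K$, and we can take $e=\lim e_n$ since $\K$ is complete.

The inclusion from left to right is clear.
Let $x\in Q$ with $[x\E]\subset[\K]$.
Set $N:=\{u\in\ol R\mid ux\in\K:\E\}$.
We must show that $N$ meets $U$.
Let $\lambda\colon B\to k$ be a linear form vanishing on the image of $N$.
Multiplication by $x$ embeds $\ol R/N$ into $Q/(\K:\E)$.
By \eqref{K2}, the map $\ol R/N\to k\subset Q/\K$ induced by $\lambda$ extends to $Q/(\K:\E)$.
The extension is multiplication by some $e\in\K:(\K:\E)=\E$.
By hypothesis, $uxe\in\K$ for some $u\in U$, so $\lambda$ vanishes on the class of $u$.

Thus every hyperplane of $B$ containing the image of $N$ meets the image of $U$, which is $\{1\}$ or $B^*$.
It follows that the image of $N$ meets it too, by Lemma~\ref{l:sep} in the second case.
As $U+J=U$, the module $N$ meets $U$.
\end{proof}

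\subsection{Surfaces and threefolds}

The first example shows that, in dimension two, property $(*)$ is the weakest condition on the residue algebra which guarantees \eqref{eq:main}.

\begin{exa}\label{e:surface}
Let $B\ne0$ be any finite reduced algebra over a field $k$, and set
\[
R:=k[[s]]+tB[[s,t]]\subset B[[s,t]]=\ol R.
\]
Then $R$ is finite and free over $k[[s,t]]$.
So it is a pre-admissible local Cohen--Macaulay ring of dimension two, with residue algebra $B$.
Proposition~\ref{p:nec} applies to $\pp=t\ol R$.
With Theorem~\ref{t:main}, it shows that \eqref{eq:main} holds if and only if $B$ has property $(*)$.

For an individual surface, property $(*)$ need not be necessary.
For instance, $\K=\CC[[s,t]]$ is a dualizing ideal of $\RR+(s,t)\CC[[s,t]]$.
It satisfies \eqref{eq:U} because it is stable under $\ol R^*$.
\end{exa}

Theorem~\ref{t:three} and Corollary~\ref{c:rigid} fail for surfaces, even over $\CC$.

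\begin{exa}\label{e:nondual}
Let $D:=\CC[[s]]$ and $R:=D+t^4\ol R$, where $\ol R=\CC[[s,t]]$.
Consider
\[
\E:=D+D(t+t^3)+t^4\ol R,\quad\F:=D+Dt+t^4\ol R.
\]
Both are $(S_2)$-ideals, since $\ol R/\E$ and $\ol R/\F$ are free over $D$.
Let $h\in\{t,t+t^3\}$ and $a,b\in D$.
If $a$ divides $b$, then $a+bh$ is associated to $a$ in $\ol R$.
Otherwise $a=-bh(c)$ for a unique $c\in sD$, because $h$ permutes $sD$.
Then $a+bh=b(h(t)-h(c))$ is associated to $b(t-c)$.
So, for both choices of $h$, the elements $a+bh$ represent the same classes modulo units.
Since units preserve $t^4\ol R$, it follows that $\Gamma_\E=\Gamma_\F$.

Assume that $u\E\subset\F$ for some $u\in\ol R^*$.
Then $u\equiv a+bt$ modulo $t^4$, with $a\in D^*$ and $b\in D$.
But then $u(t+t^3)\equiv at+bt^2+at^3$ does not lie in $\F$.
Hence $0$ lies in $\Gamma_\F-\Gamma_\E$ but not in $\Gamma_{\F:\E}$.
\end{exa}

For admissible curves, the pair $(\Gamma_R,\Gamma_\K)$ alone decides whether $\K$ is canonical (see \cite[Thm.~5.3.2]{KST19}).
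In contrast, Theorem~\ref{t:char} refers to the value sets of other ideals.
Our last example shows that such extra information is needed in dimension three.

\begin{exa}\label{e:kunz}
Let $O:=\CC[[x,y]]$ and $z:=y^3+xy$, and set
\[
A_1:=\CC[[x^2,y]],\quad A_2:=\CC[[x^2,z]],\quad R_i:=A_i+tO[[t]].
\]
The ring $O$ is free of rank $2$ over $A_1$ and of rank $6$ over $A_2$, with bases containing $1$.
So $R_i$ is finite and free over $A_i[[t]]$.
It is a three-dimensional Cohen--Macaulay domain with normalization $\ol R:=O[[t]]$.
The ring $R_1=\CC[[x^2,y,t,tx]]$ is a hypersurface.
The localization $A$ of $R_2$ at the height one prime $\pp=t\ol R$ is not Gorenstein, since $(A:\pp A)/A$ contains $\ol R_\pp/A$, which has length $5$.
We claim that nevertheless a permutation of the valuations maps $\Gamma_{R_1}$ onto $\Gamma_{R_2}$.

Consider the groups $H_i:=Q_O^*/O^*Q_{A_i}^*$.
Each prime of $\ol R$ other than $t$ has a class in $H_i$, obtained by setting $t=0$.
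Since $\ol R$ is factorial, $\Gamma_{\ol R}$ is the free commutative monoid on its primes up to association.
As $O\cap Q_{A_i}=A_i$, an element of $\Gamma_{\ol R}$ lies in $\Gamma_{R_i}$ if and only if it involves $t$ or its class in $H_i$ is trivial.
Every class is represented by a non-zero non-unit $f\in O$, and hence by the pairwise non-associated primes $f+ct$ with $c\in\CC^*$.
So every class contains exactly continuum many primes.
The claim thus follows once we know that $H_1\cong H_2$.

The group $H_i$ is the direct sum, over the primes $q$ of $A_i$, of the groups $\ZZ^g/\ZZ(n_1,\dots,n_g)$, where $n_1,\dots,n_g$ are the exponents in the factorization of $q$ in $O$.
The prime $q=x^2$ contributes $\ZZ/2$.
For any other $q$ some exponent equals one, so the summand is free.
For $A_1$ this holds because $A_1\subset O$ ramifies only along $x=0$.
The same is true of $A_2\subset\CC[[x,z]]$.
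The extension $\CC[[x,z]]\subset O$ ramifies only over the prime
\[
4x^3+27z^2=(x+3y^2)^2(4x+3y^2),
\]
which still has a simple factor.
Finally, the primes $y^2-c^2x^2$ of $A_1$ and $z^2-c^2x^2$ of $A_2$, with $c\in\CC^*$, have $g\ge2$.
Hence each $H_i$ is the direct sum of $\ZZ/2$ and a free abelian group of continuum rank.
\end{exa}

\end{document}
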